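# Classic dynamic fracture is generically not the limit of the cohesive peridynamic model: Arrest of the single edge notch at every load

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the double well peridynamic model for a plate with a sharp edge notch, with no hypotheses on the solution. For a dense $G_\delta$ set of initial velocities in $L^2$, independent of the horizon, there is a sequence of horizons along which the crack does not grow under any smooth load applied away from the tip, however large. The solutions converge strongly to linear elastodynamics with a stationary crack, and Griffith's criterion is violated by an arbitrarily large factor. Consequently a local limit that depends continuously on the initial velocity in $L^2$ has no crack growth.

## 1 Introduction

In peridynamics [15] a body moves according to
$$\rho\,\ddot u(x,t)=\int_{|y-x|<\epsilon} f(y,x)\,dy+b(x,t),$$
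where $\epsilon$ is the horizon, $b$ is the body force, and the bond force $f$ softens and then vanishes as the bond is stretched. No law of crack growth is imposed. It is expected that one emerges from the equation of motion, and that as $\epsilon\to0$ it becomes the law of classic dynamic fracture [7]. The classic theory consists of the wave equation off the crack, zero traction on the crack lips, and Griffith's criterion. The last of these forbids a crack to stay at rest once its energy release rate exceeds the toughness $\mathcal G_c$. Some condition of this kind is indispensable, because a stationary crack always balances energy [6].

Earlier work supports this expectation. Lipton [11] showed that uniformly bounded solutions of the double well model converge, along subsequences, to evolutions with bounded Griffith energy that solve the wave equation off the crack. Energies of this type $\Gamma$-converge to Griffith energies [1, 8]. For the single edge notch, Lipton and Jha [13] obtained the traction condition and the power balance at a moving tip under hypotheses on the softening zone and on the mode of convergence; see also [12, 14]. These results leave open whether the limit crack is obliged to move.

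Here we prove that it is not, for the homogeneous isotropic model of [13] in which every bond can fail.

- An explicit perturbation of the initial velocity, of size $O(\epsilon^{0.01})$ in $L^2$, arrests the notch under all smooth loads.
- For a generic initial velocity that is *independent of $\epsilon$*, the same arrest occurs along a sequence of horizons. One sequence serves for all loads and all times.
- The limits violate Griffith's criterion, and no continuous limit law allows the crack to grow.

The perturbation ejects a small plug of material containing the tip. The idea that a hole stops a crack is old and rests on the stress analysis of Inglis [10]. Its variational counterpart is the theorem of Chambolle, Giacomini and Ponsiglione [4] that small cracks are unfavorable at weak singularities. Related effects are lattice trapping [17] and the delayed initiation seen at undamaged notches in phase field computations [16].

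The difficulty here is that the hole must be made by the dynamics and must survive for $1/\epsilon$ bond periods. The plug carries enough energy to start a new crack. It also never detaches completely, since bonds nearly perpendicular to its velocity remain active. We control these bonds by a cancellation estimate. The other tools are Widman's hole filling [18], the relative energy method [5], and a Korn inequality with an exceptional set in the spirit of [3].

Section 2 describes the nonlocal model and Section 3 the local one. The results are stated in Section 4. Sections 5 to 7 analyze the specimen with a hole. Section 8 estimates the force exerted by the plug, and Sections 9 and 10 prove the results. Section 11 concludes.

## 2 Nonlocal dynamics

The specimen is
$$D=\big((-a_1,a_2)\times(-a_3,a_3)\big)\setminus\Gamma,\qquad \Gamma=[-a_1,0]\times\{0\}.$$
This is the specimen of [13] with a notch of zero thickness and tip at the origin. A *bond* is a pair $(x,y)$ with $0<|y-x|<\epsilon$ whose segment lies in $D$. We write
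$$\xi=y-x,\quad e=\frac{\xi}{|\xi|},\quad S=\frac{(u(y)-u(x))\cdot e}{|\xi|},\quad r[u]=\sqrt{|\xi|}\,S .$$
Rigid motions are always infinitesimal, and $r$ vanishes on them.

### 2.1 The bond potentials

The influence function $J$ is bounded, nonincreasing, positive on $[0,1)$ and zero elsewhere. The potential is $g(r)=h(r^2)$, where $h$ is smooth and concave with $h(0)=0$ and $h'(0)>0$. The force $g'$ begins to soften at $r^c>0$ and vanishes for $|r|\ge r^+$. Absorbing constants into $J$ and $b$, we take $h'(0)=1$ and $\rho=1$.

### 2.2 The equation of motion

The potential energy is $\epsilon^{-3}\iint J(|\xi|/\epsilon)\,g(r[u])\,dy\,dx$, integrated over bonds. The evolution is
$$\ddot u=\frac{2}{\epsilon^{3}}\int J(|\xi|/\epsilon)\,|\xi|^{-1/2}g'(r[u])\,e\,dy+b,\qquad u(0)=0,\quad \dot u(0)=v. \tag{2.1}$$
The force is globally Lipschitz in both the $L^2$ norm and the supremum norm. Hence (2.1) has a unique global solution $u^\epsilon[v,b]$.

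A load is *admissible* if $b\in C^\infty([0,\infty);L^\infty(D))$, it vanishes to infinite order at $t=0$, and it vanishes on a fixed neighborhood of the tip. The loads of [13] act on layers of fixed thickness at the top and bottom of the plate. They are admissible when switched on smoothly.

We measure the softening zone by $\mathcal S^\epsilon_{r^c}$, where
$$\mathcal S^\epsilon_s(u)=\epsilon^{-3}\iint_{\{|r[u]|\ge s\}}J(|\xi|/\epsilon)\,dy\,dx .$$
A new crack contributes an amount proportional to its length as $\epsilon\to0$. The notch contributes nothing, since no bonds cross it.

## 3 Elastic moduli, toughness and the stationary crack

Put $m_J=\int_0^1s^2J(s)\,ds$. With our normalization, the calibration of [11, 13] reads
$$\mathbb CG:G=2\int J(|\zeta|)\,|\zeta|\,(Ge\cdot e)^2d\zeta,\qquad \lambda=\mu=\tfrac{\pi}{2}m_J,\qquad \mathcal G_c=4m_J\,g(r^+),$$
where $e=\zeta/|\zeta|$. Let $\mathcal E$ be the symmetric gradient. Let $\mathcal A=-\operatorname{div}\mathbb C\mathcal E$ be the self-adjoint operator on $L^2(D)$ with zero traction on $\partial D$, including both lips. The motion with a *stationary crack* is the solution $u^0[v,b]$ of
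$$\ddot u+\mathcal Au=b,\qquad u(0)=0,\quad\dot u(0)=v .$$

We use two standard facts about the traction problem; see [9], and [2] for convex corners.

**(R1)** Every $u\in\operatorname{dom}\mathcal A$ has the form $u_{\rm reg}+K_I\psi_I+K_{II}\psi_{II}$, with
$$\|u_{\rm reg}\|_{H^2}+|K_I|+|K_{II}|\le C(\|\mathcal Au\|_{L^2}+\|u\|_{L^2}).$$
Here $\psi_I,\psi_{II}\in\operatorname{dom}\mathcal A$ are smooth away from the tip. Near the tip they equal the usual crack fields, homogeneous of degree $1/2$.

**(R2)** The local estimate $\|\nabla^2u\|_{L^2}\le C(\|\mathcal Au\|_{L^2}+\|\mathcal Eu\|_{L^2})$, with a larger set on the right, holds near interior points, smooth traction free boundary points, and traction free corners of angle $\pi/2$.

For $v\in L^2$ and $\varphi\in C_c^\infty(0,\infty)$, the field $\int\varphi\,u^0dt$ lies in $\operatorname{dom}\mathcal A$. This defines the stress intensity factor $K_I[v,b]$ as a distribution in time. Griffith's criterion allows the crack to remain at rest only while
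$$K_I\le K_c,\qquad K_c^2=\frac{4\mu(\lambda+\mu)}{\lambda+2\mu}\,\mathcal G_c. \tag{3.1}$$

## 4 Crack arrest in the limit of vanishing horizon

**Theorem 1.** *For small $\epsilon$ there is a bounded field $w^\epsilon$, depending only on $\epsilon$, $J$ and $g$, supported in $\{|x|\le3\epsilon^{0.99}\}$ and satisfying $\|w^\epsilon\|_{L^2}\le C\epsilon^{0.01}$, with the following property. Let $v\in C_c^\infty(D;\mathbb R^2)$, let $b$ be admissible, and let $T,s>0$. Then for $\epsilon<\epsilon_0$ the solution $u^\epsilon=u^\epsilon[v+w^\epsilon,b]$ satisfies*
$$\sup_{t\le T}\|\dot u^\epsilon-\dot u^0[v,b]\|_{L^2}\le C\epsilon^{0.01},\qquad \sup_{t\le T}\mathcal S^\epsilon_s(u^\epsilon)\le C\epsilon^{0.99}.$$
*The constants $C,\epsilon_0$ depend on $b$ only through the neighborhood on which it vanishes and a bound for $\partial_t^kb$, $k\le k_0$, on $D\times[0,T]$. The integer $k_0$ depends only on the model.*

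The principal result concerns data that do not depend on the horizon.

**Theorem 2.** *Let $\epsilon_j\to0$ be any sequence. There is a dense $G_\delta$ set $\mathcal V\subset L^2(D;\mathbb R^2)$ such that each $v\in\mathcal V$ has a subsequence along which*
$$u^{\epsilon_j}[v,b]\to u^0[v,b]\ \text{ in }C^1([0,T];L^2),\qquad \sup_{t\le T}\mathcal S^{\epsilon_j}_{r^c}(u^{\epsilon_j}[v,b])\to0,$$
*for every admissible $b$ and every $T$. The same holds within the subspace of fields that have mode one symmetry and are supported in a given disc about the tip.*

Thus an arbitrarily small initial velocity suppresses all fracture along a sequence of horizons.

**Corollary 3.** *(i) There is an admissible load $b$ such that, for every $v\in\mathcal V$ and every $N$, the limit evolution under the load $\alpha b$ violates $K_I\le NK_c$ once $\alpha$ is large. One may take any admissible $b=\chi(t)b_0(x)$ with $0\le\chi\in C_c^\infty(0,\infty)$, $\chi\ne0$, and $b_0$ self-equilibrated with positive static stress intensity factor.*

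*(ii) Fix an admissible $b$. Suppose $u^{\epsilon_j}[v,b]$ converges in distributions for all $v$ in an open subset of $L^2$. Then the limit equals $u^0[v,b]$ at every $v$ where it is continuous in $v$.*

## 5 Rigidity at the scale of the horizon

In Sections 5 to 9, $\epsilon$ is small and $c,C$ are independent of $\epsilon$. We rescale by
$$U(x,\tau)=\epsilon^{-1/2}u(\epsilon x,\epsilon\tau),\qquad x\in D_\epsilon=D/\epsilon,\quad 0\le\tau\le T/\epsilon.$$
This preserves $r$ and turns (2.1) into the same equation with horizon one and load $B=\epsilon^{3/2}b$. Energies and $\mathcal S_s^\epsilon$ are divided by $\epsilon$. A dot now means $\partial_\tau$, and $\partial=\epsilon^{-1}\partial_\tau$ is the physical time derivative. Set
$$R=\epsilon^{-0.01},\qquad M=\epsilon^{-0.48},\qquad \ell=\log(1/\epsilon).$$

Fix a smooth open convex set $\mathsf P$, symmetric about the $x_1$ axis, with $\{|x|<1\}\subset\mathsf P\subset\{|x|<2\}$. We require its boundary to be vertical near the negative $x_1$ axis. The *plug* and the *body* are
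$$P=R\mathsf P\cap D_\epsilon,\qquad\Sigma=D_\epsilon\setminus\overline{R\mathsf P}.$$
All corners of $\Sigma$ are right angles. We write $\mathsf N(x,s)$ for the geodesic ball in whichever of $\Sigma,P$ contains $x$, and $A^+$ for the geodesic $100$-neighborhood of a set $A$.

A bond is *short* if $|\xi|<\epsilon^2$. Any other bond is *inner* if both ends lie in $\Sigma$ or both lie in $P$, and is a *cross* bond otherwise. Let $d\nu=J\,dy\,dx$ on inner bonds. For a symmetric function $p$ on inner bonds put
$$\operatorname{Div}p(x)=2\int J|\xi|^{-1/2}p\,e\,dy,\qquad\text{so that}\qquad\langle\operatorname{Div}p,\psi\rangle=-\int p\,r[\psi]\,d\nu.$$
Both $r:L^2\to L^2(\nu)$ and $\operatorname{Div}:L^2(\nu)\to L^2$ are bounded. The equation of motion becomes
$$\ddot U=\operatorname{Div}g'(r[U])+F[U]+F_{\rm sh}+B, \tag{5.1}$$
where $F$ comes from cross bonds and $F_{\rm sh}$ from short bonds. Since $g'$ is bounded, $|F_{\rm sh}|\le C\epsilon^3$ and $\|F_{\rm sh}\|_2\le C\epsilon^2$.

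Define
$$Q(U;A)=\int_{x\in A}r[U]^2d\nu,\qquad Q_1(U;A)=\int_{x\in A}\min(1,r[U]^2)\,d\nu,$$
omitting $A$ when it is the whole domain of $U$.

**Lemma 5.1.** *Let either $\phi(s)=s^2$ and $Q_\phi=Q$, or $\phi(s)=\min(1,s^2)$ and $Q_\phi=Q_1$. In the second case assume $Q_1(U)\le c$. Then there are rigid motions $\varrho_x$ and a locally Lipschitz field $\hat U$ such that, for all $x$,*
$$\|\hat U-\varrho_x\|^2_{W^{1,\infty}(\mathsf N(x,10))}+\int_{\mathsf N(x,10)}\phi(|U-\hat U|)\le C\,Q_\phi(U;\mathsf N(x,50)).$$

*Proof.* For a disc $A$ of small fixed radius $\delta_0$ in $\Sigma$ or $P$, let $A^*$ be the set of points $y$ in the same part with $|y-z|<1/2$ and $[y,z]\subset D_\epsilon$ for all $z\in A$. At unit scale each part is close to a plane, a half plane, a quadrant or a slit plane. Hence $\mathsf N(x,20)$ is covered by boundedly many sets $A^*\subset\mathsf N(x,30)$. Their discs can be arranged in a chain in which consecutive discs share half their area.

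Fix $A$. Put $\Delta(y,z)=(U(y)-U(z))\cdot(y-z)/|y-z|$ if $|y-z|\ge\delta_0/10$, and $\Delta=0$ otherwise. By averaging, choose $z_1,z_2,z_3\in A$ near the vertices of an inscribed equilateral triangle with
$$\sum_{i,j}\phi(\Delta(z_i,z_j))+\sum_i\int_{A^*}\phi(\Delta(y,z_i))\,dy\le CQ_\phi(U;A^*).$$
A triangle is infinitesimally rigid, so some rigid $\varrho$ satisfies $|(U-\varrho)(z_k)|\le C\sum|\Delta(z_i,z_j)|$ for each $k$. Every $y\in A^*$ sees two of the $z_i$ at distance at least $\delta_0/10$ and in uniformly independent directions. Therefore
$$|(U-\varrho)(y)|\le C\sum_i|\Delta(y,z_i)|+C\sum_{i,j}|\Delta(z_i,z_j)|,$$
and $\int_{A^*}\phi(|U-\varrho|)\le CQ_\phi(U;A^*)$.

On a set of bounded diameter and measure at least $c$, a rigid motion is comparable to its $C^1$ norm on half of the set. Chaining therefore gives $\varrho_x$ with
$$\int_{\mathsf N(x,20)}\phi(|U-\varrho_x|)\le CQ_\phi(U;\mathsf N(x,30)).$$
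The same observation bounds the squared local $C^1$ norm of $\varrho_x-\varrho_{x'}$ by $CQ_\phi(U;\mathsf N(x,50))$ for $x'\in\mathsf N(x,12)$. Take $\hat U=\sum\chi_i\varrho_{x_i}$, where $\chi_i$ is a uniformly Lipschitz partition of unity subordinate to balls $\mathsf N(x_i,2)$ of bounded overlap. ∎

In the quadratic case, summation gives
$$\|U-\hat U\|_{L^2(A)}^2+\|\mathcal E\hat U\|_{L^2(A)}^2\le CQ(U;A^+). \tag{5.2}$$

Every $\psi\in H^1(\Sigma)$ extends to $H^1(D_\epsilon)$ with
$$\|\mathcal E\psi\|_{L^2(P)}\le C\|\mathcal E\psi\|_{L^2(\Sigma)},\qquad\|\psi\|_{L^2(P)}\le C\|\psi\|_{L^2(\Sigma)}. \tag{5.3}$$
To see this, subtract the closest rigid motion on $\Sigma\cap2R\mathsf P$, reflect along rays from the origin, cut off, and add the rigid motion back. Korn's inequality on $\Sigma\cap2R\mathsf P$ gives the bounds.

Apply Korn's inequality and the embedding $H^1(D)\subset L^{16}(D)$, rescaled, to the extension of $\hat U$. For fields $U$ on $\Sigma$ we obtain
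$$\min_\varrho\|U-\varrho\|_2\le C\epsilon^{-1}Q(U)^{1/2},\qquad \sup_x\|U\|_{L^2(\mathsf N(x,10))}\le C\epsilon^{-1/8}\big(Q(U)^{1/2}+\epsilon\|U\|_2\big). \tag{5.4}$$

## 6 Static estimates for the specimen with a hole

In this section fields are defined on $\Sigma$. Put
$$LU=-2\operatorname{Div}r[U],\qquad q(U)^2=\sup_xQ(U;\mathsf N(x,50)).$$
The load $LU$ is self-equilibrated. Let $\Pi U$ solve $\mathcal A\,\Pi U=1_\Sigma LU$ on $D_\epsilon$, normalized so that $U-\Pi U$ is orthogonal to rigid motions on $\Sigma$.

**Proposition 6.1.** *There is $\beta>0$ such that, whenever $\|LU\|_2^2\le\epsilon$,*
$$q(U)^2\le C\ell R^{-\beta},\qquad\int\min(r[U]^2,r[U]^4)\,d\nu\le C\ell,\qquad\|U-\Pi U\|_{L^2(\Sigma)}\le C\epsilon^{-1}\sqrt R.$$

*Proof. Step 1: the local solution.* Let $f=LU$, and let $V$ solve $-\operatorname{div}\mathbb C\mathcal EV=f$ in $\Sigma$ with zero traction. In physical variables $f$ has $L^2$ norm at most one. So (R1) and the embedding $H^1\subset L^4$ give $\int_{|x|<s}|\mathcal E\Pi U|^2\le Cs$.

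For $\psi\in H^1(\Sigma)$, extended by (5.3),
$$\int_\Sigma\mathbb C\mathcal E(V-\Pi U):\mathcal E\psi=\int_P\mathbb C\mathcal E\Pi U:\mathcal E\psi.$$
Hence
$$\|\mathcal E(V-\Pi U)\|^2_{L^2(\Sigma)}\le CR. \tag{6.1}$$
Now apply (R2) at scale $|x|$, noting that $R\le|x|\le C/\epsilon$ on $\Sigma$:
$$\int_{\mathsf N(x,c|x|)}|\mathcal EV|^2+|x|^2\int_{\mathsf N(x,c|x|)}|\nabla^2V|^2\le C|x|. \tag{6.2}$$

Let $m(x)$ and $a(x)$ be the norms of $\mathcal EV$ and $\nabla^2V$ in $L^2(\mathsf N(x,10))$, and put
$$\eta=a+m\,\big(1_{\{\operatorname{dist}(\cdot,\partial\Sigma)<3\}}+\epsilon^2\big).$$
Rescale (6.2) to unit size. Use the embeddings of $H^1$ into $L^4$ and $L^8$, and into $L^4$ of curves parallel to the boundary. Since there are $O(\ell)$ dyadic scales,
$$\sup(a+m)^2\le CR^{-1/2},\qquad\int(a+m)^4+\int\eta^2\le C\ell,\qquad\int_{\mathsf N(x,s)}\eta^2\le C\sqrt{s/R} \tag{6.3}$$
for $1\le s\le cR$.

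*Step 2: consistency.* Put $z=U-V$. We claim that for $\psi\in L^2(\Sigma)$,
$$\Big|\int r[z]\,r[\psi]\,d\nu\Big|\le C\|\eta\|_{L^2((\operatorname{supp}\psi)^+)}\,Q(\psi)^{1/2}. \tag{6.4}$$
The left side equals $\frac12|\langle f-LV,\psi\rangle|$.

By the Poincaré and Morrey inequalities, on $\mathsf N(x,4)$ the field $V$ is within $Ca(x)$, in both $H^1$ and $C^{1/2}$, of an affine field. The strain $G_x$ of that field satisfies $|G_x|\le Cm(x)$. Thus on bonds in $\mathsf N(x,4)$,
$$r[V]=\sqrt{|\xi|}\,G_xe\cdot e+O(a(x)). \tag{6.5}$$
Affine fields exert no force away from the boundary, so $|LV|\le C\eta$. Also $|f|\le C|\nabla^2V|$. By (5.2), the pairing of $f-LV$ with $\psi-\hat\psi$ obeys the required bound.

It remains to treat $\hat\psi$. We have $\langle f,\hat\psi\rangle=\int\mathbb C\mathcal EV:\mathcal E\hat\psi$ and $\langle LV,\hat\psi\rangle=2\int r[V]r[\hat\psi]\,d\nu$. On segments contained in $\Sigma$,
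$$r[\hat\psi]=\sqrt{|\xi|}\int_0^1\mathcal E\hat\psi(x+s\xi)e\cdot e\,ds .$$
Regroup by $x'=x+s\xi$ and use (6.5) at $x'$. For $x'$ at distance more than one from $\partial\Sigma$, this gives $\mathbb CG_{x'}:\mathcal E\hat\psi(x')$ with error at most $C\eta(x')|\mathcal E\hat\psi(x')|$. The term $\epsilon^2m$ in $\eta$ covers the missing short bonds. The difference $G_{x'}-\mathcal EV(x')$ is locally controlled in $L^2$ by $a$.

The remaining contributions come from bonds near the boundary. There $|r[V]|\le C\eta$, and Lemma 5.1 controls $r[\hat\psi]$. The Cauchy–Schwarz inequality now gives (6.4).

Taking $\psi=z$ yields $Q(z)\le C\ell$. The third assertion follows from (5.4), (6.1) and Korn's inequality. The second follows from (6.3), (6.5) and
$$\min(r[U]^2,r[U]^4)\le16\,r[V]^4+4\,r[z]^2.$$

*Step 3: hole filling.* Fix $x$, and put $\mathcal Z(s)=Q(z;\mathsf N(x,s))$ and $A_s=\mathsf N(x,3s)\setminus\mathsf N(x,s/2)$. At scales below $cR$ the body is, near $x$, a nearly isometric image of a plane, half plane or quadrant.

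So for a fixed large $K$ and $C\le s\le R/C$, the set $A_s$ lies in a chain of boundedly many uniformly overlapping, uniformly Lipschitz domains of size comparable to $s$. The chain can be kept inside $\mathsf N(x,Ks/2)\setminus\mathsf N(x,2s/K)$. Korn's inequality for $\hat z$ and (5.2) give a rigid $\varrho$ with
$$s^{-2}\|z-\varrho\|^2_{L^2(A_s)}\le C\Theta,\qquad\Theta=\mathcal Z(Ks)-\mathcal Z(s/K).$$

Let $\chi$ equal one on $\mathsf N(x,s)$ and vanish outside $\mathsf N(x,2s)$, with $0\le\chi\le1$ and $|\nabla\chi|\le1/s$. For $\psi=\chi(z-\varrho)$, the difference $r[\psi]-\chi\,r[z]$ is supported over $A_s$ and has squared $L^2(\nu)$ norm at most $C\Theta$. So (6.3), (6.4) and Young's inequality give $\mathcal Z(s)\le C\Theta+C\sqrt{s/R}$. Consequently
$$\mathcal Z(s/K)\le\frac{C}{C+1}\,\mathcal Z(Ks)+\sqrt{s/R}.$$
Iteration from $s=R/C$ downward gives $\mathcal Z(50)\le C\ell R^{-\beta}$ for some $\beta\in(0,\frac12)$. Together with (6.3) and (6.5), this proves the first assertion. ∎

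To pass to pointwise bounds, define
$$\|f\|_{\bullet,A}=\sup_A|f|+\sup\frac{|f(x)-f(x')|}{(|x-x'|+\epsilon^2)^{1/2}},\qquad[U]=\sup_{x\in\Sigma}\,\inf_\varrho\|U-\varrho\|_{\bullet,\mathsf N(x,5)}.$$
The supremum of the quotient runs over all bonds with both ends in $A$, and we omit $A=\Sigma$. Note that $\|f\|_\bullet\le3\epsilon^{-1}\|f\|_\infty$, and that $|r[U]|\le2[U]$ on inner bonds.

**Lemma 6.2.** *We have $[U]\le C\|LU\|_\bullet+C\ell\,q(U)$. If $\Psi$ is smooth, $\Psi(0)=0$, and $\sigma=\sum_j[U_j]\le1$, then*
$$\|\operatorname{Div}\Psi(r[U_1],\dots,r[U_k])\|_\bullet\le C_\Psi\,\sigma.$$

*Proof.* With $\mathsf k=4J|\xi|^{-1}e\otimes e$ on inner bonds,
$$LU(x)=\mathsf A(x)U(x)-\int\mathsf k(x,y)U(y)\,dy,\qquad\mathsf A(x)=\int\mathsf k(x,y)\,dy. \tag{6.6}$$
Here $c\le\mathsf A\le C$ and $\|\mathsf k(x,\cdot)\|_2\le C\ell$.

Let $x,x'\in\Sigma$ be bonded, and put $d=|x-x'|+\epsilon^2$. The tip is far away, so the notch hides the same nearby points from $x$ and from $x'$. Since $J$ has bounded variation, $\|\mathsf k(x,\cdot)-\mathsf k(x',\cdot)\|_1\le C\sqrt d$.

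Apply (6.6) to $U-\varrho_{x_0}$, whose norm in $L^2(\mathsf N(x_0,10))$ is at most $Cq(U)$. This first bounds its supremum on $\mathsf N(x_0,8)$, and then its modulus of continuity on $\mathsf N(x_0,5)$. The first assertion follows.

For the second assertion, the supremum bound is immediate. Compare the integrals at $x$ and $x'$. The region $|y-x|<2d$ and the variation of the kernel $J|\xi|^{-1/2}e$ contribute $O(\sigma d)$. Elsewhere, subtracting a rigid motion shows that
$$|r[U_j](x,y)-r[U_j](x',y)|\le C\sigma\sqrt d\,|\xi|^{-1/2}.$$
Since $|\xi|^{-1}$ is integrable, the result follows. ∎

## 7 Dynamics of the specimen with a hole

Fix $0<\gamma<\min(1/6,\beta/400)$ and put $\theta=\epsilon^\gamma$. Let $v,b,T$ be as in Theorem 1.

**Proposition 7.1.** *There is a field $\bar U$ on $\Sigma\times[0,T/\epsilon]$ with $\bar U(0)=0$, $\dot{\bar U}(0)=\sqrt\epsilon\,v(\epsilon\,\cdot)$ and*
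$$\ddot{\bar U}=\operatorname{Div}g'(r[\bar U])+B-\mathcal R,$$
*such that for $k\le3$,*
$$[\partial^k\bar U]\le C\theta,\qquad\|\partial^k\bar U\|_\infty\le C\epsilon^{-2/3},\qquad\|\partial^k\mathcal R\|_2\le C\epsilon^3. \tag{7.1}$$
*In physical variables its velocity, extended by zero, is within $C\sqrt{\epsilon R}$ of $\dot u^0[v,b]$ in $L^2(D)$.*

*Proof.* Put $\mathcal N(U)=\operatorname{Div}(g'(r[U])-2r[U])$ and $U_{-1}=0$. For $n\ge0$, let $U_n$ have the stated initial data and solve
$$\ddot U_n+LU_n=B+\mathcal N(U_{n-1}).$$
Write $\|Y\|_E^2=\|\dot Y\|_2^2+Q(Y)$. Constants below may depend on $n$ and $k$.

*Initial values.* In physical variables, the inner force of a field in $C_c^\infty(D)$ is
$$\frac4\epsilon\int_{\epsilon^2<|\zeta|<1}J(|\zeta|)\,S\,h'(\epsilon|\zeta|S^2)\,e\,d\zeta,\qquad S(x,\zeta)=\int_0^1\mathcal Eu(x+s\epsilon\zeta)e\cdot e\,ds.$$
Since $S(x,-\zeta)=S(x-\epsilon\zeta,\zeta)$, pairing $\zeta$ with $-\zeta$ turns the factor $1/\epsilon$ into a difference quotient. So the linear part is uniformly bounded from $C^{m+2}$ to $C^m$. On bounded sets the nonlinear part has Lipschitz constant $O(\epsilon)$ between these spaces.

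By recursion in $k$, the physical fields $\partial_t^ku_n(0)$ have support in a fixed compact subset of $D$ and are bounded in every $C^m$. Likewise $\partial_t^k(u_{n+1}-u_n)(0)=O(\epsilon^{n+1})$ in $C^m$. Hence at $\tau=0$,
$$\|\partial^kU_n\|_\infty+\|\partial^kU_n\|_E\le C\epsilon^{-1/2},\qquad\|\partial^k(U_{n+1}-U_n)\|_E\le C\epsilon^{n+1/2}.$$

*A supremum bound.* Suppose that for all $k$ we have $\|\partial^kU_n\|_E\le C\epsilon^{-1/2}$ and $\|\partial^k\mathcal N(U_{n-1})\|_\infty\le C$. Integration in time gives $\epsilon\|\partial^kU_n\|_2\le C\epsilon^{-1/2}$. By (5.4) and (6.6), $Y=\partial^kU_n$ then satisfies
$$|\ddot Y+\mathsf AY|\le C\ell\epsilon^{-5/8}\le C\epsilon^{-2/3}$$
at every point. Duhamel's formula gives $|Y|\le C\epsilon^{-5/3}$ for every $k$. Inserting this bound for $\ddot Y=\epsilon^2\partial^{k+2}U_n$ back into the inequality gives
$$\|\partial^kU_n\|_\infty\le C\epsilon^{-2/3}. \tag{7.2}$$
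In particular $\|\partial^k(B-\ddot U_n)\|_\bullet\le C\epsilon^{1/3}$.

*The linear solution.* The energy estimate gives $\|\partial^kU_0\|_E\le C\epsilon^{-1/2}$. Hence (7.2) holds for $U_0$, and the equation gives $\|L\partial^kU_0\|_2\le C\sqrt\epsilon$. Proposition 6.1 and Lemma 6.2 yield
$$\ell\,q(\partial^kU_0)+[\partial^kU_0]\le C\theta^2,\qquad\int r[\partial^kU_0]^4d\nu\le C\ell. \tag{7.3}$$

*The iteration.* We prove by induction on $n$ that (7.2) holds and that, for all $k$,
$$[\partial^kU_n]\le C\theta,\qquad\|\partial^k(U_{n+1}-U_n)\|_E\le C\theta^{n+3/2}. \tag{7.4}$$
If $\ddot Y+LY=\operatorname{Div}p$, then differentiating $\frac12\|\dot Y\|_2^2+Q(Y)+\int p\,r[Y]\,d\nu$ gives
$$\sup\|Y\|_E\le C\big(\|Y(0)\|_E+\sup\|p\|_{L^2(\nu)}+\sup\|\partial p\|_{L^2(\nu)}\big).$$
Apply this to $Y=\partial^k(U_{n+1}-U_n)$. The function $\partial^k(g'(r)-2r)$ is smooth in $(r,\dots,\partial^kr)$ and vanishes to third order at zero. For $n=0$, the source is therefore $O(\theta^2\sqrt\ell)$ by (7.3). For $n\ge1$, it is at most $C\theta^2\sum_{j\le k+1}\|\partial^j(U_n-U_{n-1})\|_E$. This proves the second bound in (7.4).

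Next, Lemma 6.2 gives $\|\partial^k\mathcal N(U_n)\|_\bullet\le C\theta$, so (7.2) holds for $U_{n+1}$. Moreover $\ell\,q(\partial^kU_{n+1})\le C\ell\theta^{3/2}\le C\theta$. Lemma 6.2 now gives the first bound in (7.4) for $n+1$.

Take $\bar U=U_{n+1}$ with $n\gamma\ge3$, and $\mathcal R=\mathcal N(U_{n+1})-\mathcal N(U_n)$. This proves (7.1), using only finitely many derivatives of $b$.

*Convergence.* By (7.4), the physical velocities of $\bar U$ and $U_0$ differ by $O(\sqrt\epsilon)$. The field $V_0=\Pi U_0$ satisfies $V_0(0)=0$ and
$$\ddot V_0+\mathcal AV_0=B+1_\Sigma(\ddot V_0-\ddot U_0)+1_P\ddot V_0.$$
In physical variables the middle term on the right is $O(\sqrt{\epsilon R})$ in $L^2$, by Proposition 6.1. So is the last term, because the time derivatives of $V_0$ are bounded in $H^1(D)\subset L^4$ and the plug has area $O(\epsilon^2R^2)$. The same two arguments bound the error in the initial velocity. The energy estimate for $\partial_t^2+\mathcal A$ completes the proof. ∎

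## 8 The force between the plug and the body

Let $W$ be a field on $\Sigma\cup P$ with $\delta=Q_1(W)$ small, and let $\hat W$ be given by the truncated case of Lemma 5.1. Put $\Omega=\{|W-\hat W|>1\}$. Let $\tilde W=W$ off $\Omega$ and $\tilde W=\hat W$ on $\Omega$. Lemma 5.1 bounds $\tilde W-\varrho_x$ in $L^2(\mathsf N(x,10))$, so
$$|\Omega|+Q(\tilde W)\le C\delta. \tag{8.1}$$
The set $\Omega$ accounts for points that may have broken away from their neighbors.

**Proposition 8.1.** *There is $c_0>0$ with the following property. Let $0\le\kappa\le\epsilon^{-2}$ and $U=\bar U+W$, where $\bar U=\kappa e_1$ on $P$ and $[\bar U]\le1$ on $\Sigma$. Assume that $\delta=Q_1(W)\le c_0$ and $|U-\kappa e_11_P|\le c_0\kappa$ everywhere. Then, with $\Lambda=1+\kappa$,*
$$\|F[U]\|_\infty\le C(\Lambda^{-1}+\delta^{3/4}),$$
$$\|F[U]\|_2\le C\big(\sqrt R\,\Lambda^{-3/2}+\Lambda^{-1}\delta^{1/2}+\Lambda^{-1/2}\delta+\delta^{5/4}\big).$$

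*Proof.* The endpoints of cross bonds form a set of area $O(R)$, which we call the rim. Since $|F|\le C$, we may assume that $\kappa$ is large.

Divide the rim into $O(R)$ pieces of diameter at most one, none straddling the notch, with boundedly many in each unit disc. A piece and all its cross partners lie in $\mathsf N(x_1,5)\cup\mathsf N(x_2,5)$ for some $x_1\in\Sigma$, $x_2\in P$. On $\mathsf N(x_j,5)$ write
$$U=U^*+\omega,\qquad U^*=\varrho_j+\varphi.$$
Here $\varrho_j$ is rigid and $\varphi$ is the nonrigid part of $\bar U$, so that $\|\varphi\|_\bullet\le2$ in $\Sigma$ and $\varphi=0$ in $P$. The field $\omega$ is $W$ minus its rigid motion from Lemma 5.1. Off $\Omega$ we have $|\omega|\le2$, and the integrals of $|\omega|^2$ off $\Omega$ sum over the pieces to $O(\delta)$. For small $c_0$ and large $\kappa$, both $\varrho_1$ and $\varrho_2-\kappa e_1$ have $C^1$ norm at most $\kappa/100$ near the piece.

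Call a bond *active* if $|r|<r^+$. Only active bonds exert force. Let $x\in\Sigma$ and $y\in P\setminus\Omega$. Since $\varrho_2(y)\cdot e=\varrho_2(x)\cdot e$, an active bond satisfies $|(\varrho_2(x)-U(x))\cdot e|\le C$. The vector $\varrho_2(x)-U(x)$ has length at least $\kappa/2$, so $e$ lies in two arcs of length $C/\kappa$. The same argument applies with $\Sigma$ and $P$ exchanged. Thus for every $x$,
$$\int_{y\notin\Omega,\ \text{active}}|\xi|^{-1}dy\le C/\kappa. \tag{8.2}$$
For $U^*$ this holds without the restriction $y\notin\Omega$.

Since $\int_\Omega|\xi|^{-1/2}dy\le C|\Omega|^{3/4}$, the supremum bound follows. It also gives
$$\|F\|_{L^2(\Omega)}\le C(\kappa^{-1}\delta^{1/2}+\delta^{5/4}).$$

For $x\notin\Omega$ we compare $F[U]$ with $F[U^*]$. Apply Minkowski's inequality and (8.2) with the endpoints exchanged. This shows that bonds with $y\in\Omega$ contribute at most $C\kappa^{-1/2}\delta$ in $L^2$ to either force. On the other bonds the integrands differ by at most $C|\xi|^{-1}(|\omega(x)|+|\omega(y)|)$, and only where the bond is active for $U$ or $U^*$. By (8.2) and Schur's test this contributes $C\kappa^{-1}\delta^{1/2}$.

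It remains to prove that $F[U^*]$ has $L^2$ norm $O(\kappa^{-3/2})$ on each piece. Put $Z=\varrho_2-\varrho_1$ and $y=x+se$. Then
$$\sqrt s\;r[U^*]=(\pm Z(x)+\varphi(y)-\varphi(x))\cdot e.$$
Active directions make an angle $|\vartheta|\le C_1/\kappa$ with one of the two unit vectors $e_0(x)$ normal to $Z(x)$. Fix one of them. Call $s\in(\epsilon^2,1)$ *exceptional* if $x+se_0(x)$ is within $2C_1/\kappa$ of $\partial P$ or of the notch.

For any other $s$, either all or none of the points on the arc $|\vartheta|\le C_1/\kappa$ are cross partners of $x$. In the first case, along the arc,
$$e=e_0+O(\kappa^{-1}),\qquad\sqrt s\;r[U^*]=\pm|Z(x)|\vartheta+c_1(x,s)+O(\kappa^{-1/2}),$$
with $|c_1|\le4$. Here we used the modulus of continuity of $\varphi$ and $\kappa\le\epsilon^{-2}$. If $C_1$ is large, the arc covers the whole support of the odd function $g'$, so
$$\int_{|\vartheta|\le C_1/\kappa}g'\Big(\frac{\pm|Z(x)|\vartheta+c_1}{\sqrt s}\Big)d\vartheta=0.$$
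The angular integral of $g'(r[U^*])e$ is therefore $O(\kappa^{-3/2}s^{-1/2})$. For exceptional $s$ it is $O(\kappa^{-1})$. Hence
$$|F[U^*](x)|\le C\kappa^{-3/2}+C\kappa^{-1}n(x),$$
where $n(x)\le1$ is the measure of the set of $s$ that are exceptional for either choice of $e_0$.

Since $|\nabla e_0|\le1/2$, the map $x\mapsto x+se_0(x)$ is uniformly bi-Lipschitz. So $\int n^2\le\int n\le C/\kappa$ over the piece, as required. ∎

We also record a simpler estimate. If $|U-\kappa e_11_P|\le C$ everywhere, active cross bonds satisfy $\kappa|e\cdot e_1|\le C$. Schur's test then gives
$$\|F[U]-F[\kappa e_11_P]\|_2\le C(1+\kappa)^{-1}\|U-\kappa e_11_P\|_{L^2(\mathrm{rim})}. \tag{8.3}$$

## 9 Ejection of the plug and arrest of the crack

We now prove Theorem 1. Put $F_0(\tau)=F[M\tau e_11_P]$ and $I=\int_0^1F_0\,d\tau$, and define
$$w^\epsilon(x)=\epsilon^{-1/2}\,(Me_11_P-I)(x/\epsilon).$$
The first term launches the plug, and the second cancels the impulse transmitted while the cross bonds break. This field has the stated support and mode one symmetry, and
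$$\|w^\epsilon\|_{L^2}\le C\epsilon^{1/2}MR=C\epsilon^{0.01}.$$

Extend the field of Proposition 7.1 to $P$ by $\bar U=M\tau e_1$ and $\mathcal R=0$. Its equation also holds on $P$, because $B$ vanishes there. Let $U$ be the exact solution and put $W=U-\bar U$. Then $W(0)=0$, $\dot W(0)=-I$, and
$$\ddot W=\operatorname{Div}g'(r[U])+f+F[U]+F_{\rm sh}+\mathcal R, \tag{9.1}$$
where
$$f=-\operatorname{Div}g'(r[\bar U])=B-\ddot{\bar U}-\mathcal R .$$

*Step 1: the interval $0\le\tau\le1$.* All accelerations are bounded, so $|W|+|\dot W|\le C$. Let $W_0$ solve $\ddot W_0=F_0$ with the initial data of $W$. Then $\dot W_0(\tau)=-\int_\tau^1F_0$, and in particular $\dot W_0(1)=0$.

Proposition 8.1 gives $\|F_0\|_2\le C\sqrt R(1+M\tau)^{-3/2}$. Hence $\|\dot W_0\|_2\le C$ and
$$\|W_0\|_2\le C\sqrt R\,M^{-3/2}=C\epsilon^{0.715}.$$
On $\Sigma$ we have $|\bar U|\le C\epsilon^{1/3}\tau$. By (8.3) and (9.1), the difference $W_1=W-W_0$ satisfies $\|\ddot W_1\|_2\le C\|W_1\|_2+C\epsilon^{0.715}$ with zero initial data. Gronwall's inequality gives
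$$\sup_{\tau\le1}\|W\|_2+\|\dot W(1)\|_2\le C\epsilon^{0.715},\qquad\sup_{\tau\le1}\|\dot W\|_2\le C. \tag{9.2}$$

*Step 2: the continuation argument.* Let $[1,\tau_*]\subset[1,T/\epsilon]$ be the maximal interval on which
$$\mathcal Y:=\|\dot W\|_2^2+Q_1(W)\le\epsilon^{1.4},\qquad\|\dot W\|_\infty\le\epsilon^{-1/4}. \tag{9.3}$$
On this interval $|U-M\tau e_11_P|\le C\epsilon^{-1/4}\tau\le c_0M\tau$. Proposition 8.1 therefore applies with $\kappa=M\tau$, and gives
$$\int_1^{\tau_*}\|F\|_\infty\,d\tau\le C,\qquad\int_1^{\tau_*}\|F\|_2\,d\tau\le C\big(\epsilon^{0.715}+\ell\epsilon^{1.18}+\epsilon^{0.9}+\epsilon^{0.75}\big). \tag{9.4}$$
We show that both bounds in (9.3) improve.

*Step 3: the relative energy.* Write $\bar r=r[\bar U]$, $r=r[W]$ and $\tilde r=r[\tilde W]$. Put
$$\mathcal H=\tfrac12\|\dot W\|_2^2+\int\big(g(\bar r+r)-g(\bar r)\big)\,d\nu-\langle f,W\rangle.$$
By (9.1),
$$\dot{\mathcal H}=\langle F+F_{\rm sh}+\mathcal R,\dot W\rangle+\int\big(g'(\bar r+r)-g'(\bar r)\big)\dot{\bar r}\,d\nu-\langle\dot f,W\rangle.$$

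We first replace $W$ by $\tilde W$ in the pairings with $f$ and $\dot f$. By (9.2) and (9.3), $\|W\|_2\le C\epsilon^{-0.3}$. Lemma 5.1 gives $\|\hat W\|_\infty\le C(1+\|W\|_2)$, so $\|W-\tilde W\|_2\le C\epsilon^{-0.3}$. This difference is supported in $\Omega$. By (7.1) and (8.1),
$$\|f\|_{L^2(\Omega)}+\|\partial f\|_{L^2(\Omega)}\le C\epsilon^{4/3}\epsilon^{0.7}+C\epsilon^3.$$
The replacement thus changes $\mathcal H$ by $O(\epsilon^{1.7})$ and the expression for $\dot{\mathcal H}$ by $O(\epsilon^{2.7})$.

Next,
$$\langle f,\tilde W\rangle=\int g'(\bar r)\,\tilde r\,d\nu,\qquad\langle\dot f,\tilde W\rangle=\int g''(\bar r)\,\dot{\bar r}\,\tilde r\,d\nu.$$
Let $\iota$ be the indicator of the bonds with an endpoint in $\Omega$. On all other bonds $r=\tilde r$. The derivatives of $g$ are bounded and $|\bar r|\le C\theta$, so
$$|g(\bar r+r)-g(\bar r)-g'(\bar r)\tilde r-g(r)|\le C\theta(\tilde r^2+\iota),$$
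$$|g'(\bar r+r)-g'(\bar r)-g''(\bar r)\tilde r|\le C(\tilde r^2+\iota).$$
By (8.1), $\int(\tilde r^2+\iota)\,d\nu\le C\epsilon^{1.4}$. Also $|\dot{\bar r}|\le C\epsilon\theta$. Uniformly on $[1,\tau_*]$ we obtain
$$\mathcal H=\tfrac12\|\dot W\|_2^2+\int g(r)\,d\nu+o(\epsilon^{1.4}),\qquad\dot{\mathcal H}\le\epsilon^{0.7}\|F\|_2+o(\epsilon^{2.4}).$$
Now (9.2) and (9.4) give $\mathcal H\le o(\epsilon^{1.4})$. Since $g(r)$ is comparable to $\min(1,r^2)$, it follows that $\mathcal Y=o(\epsilon^{1.4})$.

*Step 4: the speed of a single point.* Put
$$p(x,\tau)=\tfrac12|\dot W(x)|^2+2\int Jg(r[U])\,dy,$$
integrating over inner bonds. In $\dot p$ the two terms containing $\operatorname{Div}g'(r[U])\cdot\dot W(x)$ cancel. What remains is
$$\dot p=\dot W\cdot(F+F_{\rm sh}+B-\ddot{\bar U})+2\int Jg'(r[U])\Big(\dot{\bar r}+\frac{\dot W(y)\cdot e}{\sqrt{|\xi|}}\Big)dy.$$
Since $|\xi|^{-1/2}$ is square integrable on the unit disc,
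$$\dot p\le\epsilon^{-1/4}(\|F\|_\infty+C\epsilon^{4/3})+C\epsilon+C\epsilon^{0.7}.$$
As $p(x,1)\le C$, (9.4) gives $p\le C\epsilon^{-0.3}$. Hence $\|\dot W\|_\infty\le C\epsilon^{-0.15}$.

Both bounds in (9.3) have improved, so by continuity $\tau_*=T/\epsilon$.

*Step 5: conclusion.* In physical variables, $\dot W$ is $O(\sqrt\epsilon)$ in $L^2$, and the velocity of the plug is $O(\epsilon^{0.01})$ in $L^2$. Proposition 7.1 now gives the first estimate of Theorem 1.

The cross bonds have measure $O(R)$ and the short bonds have measure $O(\epsilon^2)$. An inner bond with $|r[U]|\ge s$ has $|r[W]|\ge s/2$, so these bonds have $\nu$-measure $O(\epsilon^{1.4})$. Multiplying by $\epsilon$ gives $\mathcal S_s^\epsilon\le C\epsilon R=C\epsilon^{0.99}$. Theorem 1 is proved. ∎

## 10 Initial data independent of the horizon

*Proof of Theorem 2.* Let $\mathcal B_n$ be the set of admissible loads that vanish on $\{|x|<1/n\}$ and satisfy $|\partial_t^kb|\le n$ on $D\times[0,n]$ for $k\le k_0$. Because a load may grow rapidly in time, we also use the larger sets $\mathcal B_{n,T}$, for integers $1\le T\le n$, in which the bound is imposed only on $D\times[0,T]$.

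Consider the set of $v\in L^2$ for which some $j\ge n$ satisfies
$$\sup_{t\le T}\Big(\|\dot u^{\epsilon_j}[v,b]-\dot u^0[v,b]\|_{L^2}+\mathcal S^{\epsilon_j}_{r^c}(u^{\epsilon_j}[v,b])\Big)\le\frac1n$$
for all integers $T\le n$ and all $b\in\mathcal B_{n,T}$. Let $\mathcal O_n$ be its interior.

For fixed $\epsilon$, both solution maps are Lipschitz in $v$, uniformly in $b$. Chebyshev's inequality gives
$$\mathcal S^\epsilon_{r^c}(u')\le\mathcal S^\epsilon_{r^c/2}(u)+C_\epsilon\|u-u'\|_{L^2}^2.$$
Also $\|\dot u^0[v+w^\epsilon,b]-\dot u^0[v,b]\|_{L^2}\le\|w^\epsilon\|_{L^2}$. So Theorem 1 with $s=r^c/2$ shows that $v+w^{\epsilon_j}\in\mathcal O_n$ for every $v\in C_c^\infty(D)$ and all large $j$.

Since $w^{\epsilon_j}\to0$, the open set $\mathcal O_n$ is dense. By Baire's theorem $\mathcal V=\bigcap_n\mathcal O_n$ is a dense $G_\delta$. For $v\in\mathcal V$, let $j_n\ge n$ be the corresponding indices, and pass to an increasing subsequence. For any admissible $b$ and any integer $T$, we have $b\in\mathcal B_{n,T}$ for all large $n$. This gives the asserted convergence.

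The subspace in the last assertion contains $w^\epsilon$ for small $\epsilon$, and its elements in $C_c^\infty(D)$ are dense in it. The same proof therefore applies there. ∎

*Proof of Corollary 3.* By (R1), $b_0\mapsto K_I(\mathcal A^{-1}b_0)$ is a nonzero bounded functional on self-equilibrated fields in $L^2$. Bounded self-equilibrated fields that vanish near the tip are dense among these. So a field $b_0$ as in (i) exists.

For $b=\chi b_0$, the function $K_I[0,b](t)$ is bounded and continuous. As $p\downarrow0$,
$$\int_0^\infty e^{-pt}K_I[0,b]\,dt=\Big(\int e^{-pt}\chi\,dt\Big)K_I\big((p^2+\mathcal A)^{-1}b_0\big)\longrightarrow\Big(\int\chi\,dt\Big)K_I(\mathcal A^{-1}b_0)>0 .$$
Hence $\langle K_I[0,b],\varphi\rangle>0$ for some test function $\varphi\ge0$ of integral one. By linearity, $\langle K_I[v,\alpha b],\varphi\rangle\to\infty$ as $\alpha\to\infty$. Theorem 2 identifies $u^0[v,\alpha b]$ as the limit, which proves (i).

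For (ii), the limit agrees with $u^0[\,\cdot\,,b]$ on the intersection of the open set with the dense set $\mathcal V$, and $u^0$ is continuous in $v$. ∎

## 11 Conclusions

The cohesive peridynamic model does not enforce Griffith's criterion in the limit of vanishing horizon. For generic fixed initial velocities of finite energy it has limits that solve the wave equation, are traction free, conserve energy, and never fracture. The cause is that the nonlocal material has finite strength, of order $\epsilon^{-1/2}$. A hole of vanishing size and energy is enough to keep the stress below that level.

The genericity proved here is topological, and the arrest occurs along subsequences. We do not identify the limit for a particular smooth datum such as $v=0$. Nor do we contradict the conditional statements of [13]. The solutions of Theorem 1 soften bonds off the center line and are not uniformly bounded, so they lie outside the hypotheses made there. The results do show that any derivation of classic dynamic fracture from this model must use more about the initial data than finiteness of energy, and that such convergence cannot hold on a set of initial velocities that is open in $L^2$ when the classic crack must move.
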